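\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\bH}{{\mathbf{H}}}
\newcommand{\bT}{{\mathbf{T}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\Aut}{{\operatorname{Aut}}}
\newcommand{\Out}{{\operatorname{Out}}}
\newcommand{\Irr}{{\operatorname{Irr}}}
\newcommand{\GL}{{\operatorname{GL}}}
\newcommand{\PSL}{{\operatorname{L}}}
\newcommand{\PSU}{{\operatorname{U}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[The bound for $p'$-degree characters]
      {A short proof of the Malle--Mar\'oti bound\\
       for $p'$-degree characters}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{characters of $p'$-degree, coprime linear groups, reflection groups}

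\subjclass[2020]{20C15, 20C33}

\begin{abstract}
Malle and Mar\'oti showed that a finite group of order divisible by a prime $p$
has at least $2\sqrt{p-1}$ irreducible characters of $p'$-degree. We give a
short proof which uses neither the McKay Conjecture nor the corresponding bound
for conjugacy classes.
\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$ and a prime $p$, write $k(G)$ for the number of
conjugacy classes of $G$ and $\Irr_{p'}(G)$ for the set of complex irreducible
characters of $G$ of degree not divisible by $p$. Our aim is a simpler proof of
the following result of Malle and Mar\'oti \cite[Thm.~1.1]{MM}.

\begin{thm}   \label{thm:main}
 If a prime $p$ divides the order of a finite group $G$, then
 $|\Irr_{p'}(G)|\ge2\sqrt{p-1}$.
\end{thm}

The weaker bound $k(G)\ge2\sqrt{p-1}$ is due to H\'ethelyi and K\"ulshammer
\cite{HK} for solvable groups and to Mar\'oti \cite{Mar} in general.
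Mar\'oti's proof builds on several earlier papers, on the lists of groups with
at most $14$ classes, and on a structural analysis of coprime linear groups.
The proof of Theorem~\ref{thm:main} in \cite{MM} adds the results of
\cite{IMN} on the McKay Conjecture and separate estimates for each family of
groups of Lie type. Today one can instead combine \cite{Mar} with the full McKay
Conjecture, whose much longer proof was completed by Cabanes and Sp\"ath
\cite{CS}. For refinements and block versions see \cite{HMM,HSF,HSV,Fan}.

None of these results is used here. In the two main cases we bound the
\emph{product} of a class number and an orbit number, and then apply
$x+y\ge2\sqrt{xy}$. For coprime linear groups the product bound reduces at once
to Jordan's theorem (Lemma~\ref{lem:product}), and this replaces \cite{Mar}.
For reflection groups it follows from the Cauchy--Schwarz inequality applied
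to the degrees (Lemma~\ref{lem:refl}). This replaces the tables and the
estimates on tori and field automorphisms in \cite[\S\S5.3--5.4]{MM}, and it
treats classical and exceptional groups together.

The proof still depends on the classification of finite simple groups and on
Lusztig's character theory. The one deep result that we add to the tools
of \cite{MM} is Collins' determination of the constants in Jordan's theorem.
We do not discuss the case of equality, which is described in
\cite[Thm.~1.2]{MM}.

From \cite{MM} we keep the reduction to a unique minimal normal subgroup, the
method for alternating groups, sporadic groups and the defining characteristic,
and the use of unipotent and semisimple characters. Related counts in almost
simple groups occur in \cite{HMM,HSF}. Large abelian subgroups of linear groups
are exploited in \cite{Mar,MS}. The work closest to Lemma~\ref{lem:product} is
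that of Fan \cite[\S2]{Fan}, who makes similar reductions for a sum of numbers
of projective characters and then analyses the primitive groups case by case,
partly by means of Collins' bounds.

\section{Coprime linear groups}   \label{sec:linear}

For a finite module $V$ of a finite group $H$, let $r(H,V)$ be the number of
$H$-orbits on $V\setminus\{0\}$. We use two standard facts: a $p'$-subgroup of
$\GL_n(p^f)$ embeds in $\GL_n(\CC)$, and
\begin{equation}   \label{eq:sub}
 k(U)\le|H:U|\,k(H)\qquad\text{for }U\le H.
\end{equation}

\subsection{Arbitrary groups}

Let $J(n)$ be the least number such that every finite subgroup of $\GL_n(\CC)$
has an abelian normal subgroup of index at most $J(n)$. Collins \cite{Co}
tabulates $J(n)$ for $n<20$ and shows that for $n\ge20$ it is the larger of
$(n+1)!$ and $60^{\lfloor n/2\rfloor}\lfloor n/2\rfloor!$. We only need that
$J(2)=60$, $J(4)=25920$, and $J(n)\le\max\{29,n\}^{n-1}$ for all other $n$.
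Thus
\begin{equation}   \label{eq:Jordan}
 J(n)\le2\,\frac{q^n-1}{q-1}\qquad\text{for }q\ge\max\{29,n\}.
\end{equation}

\begin{lem}   \label{lem:product}
 Let $q$ be a power of a prime $p\ge29$, let $H$ be a $p'$-group and $V$ an
 $\FF_qH$-module of dimension $n$ with $1\le n\le p$. Then
 $k(H)\,r(H,V)\ge q-1$.
\end{lem}

\begin{proof}
We use induction on $n$, for all $q$ simultaneously. Passing to a submodule of
$V$ and a quotient of $H$, we may take $V$ irreducible and faithful. Let $B$ be
an abelian normal subgroup of index at most $J(n)$, and let
$V=V_1\oplus\cdots\oplus V_t$ be the decomposition into homogeneous components
for $B$.

Suppose that $t>1$, and let $U$ be the stabilizer of $V_1$, of index $t$. For a
$U$-orbit $O$ on $V_1\setminus\{0\}$ and $1\le j\le t$, consider the vectors
with exactly $j$ non-zero components, each of them $H$-conjugate to an element
of $O$. These sets are non-empty, $H$-invariant and pairwise disjoint, so
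$r(H,V)\ge t\,r(U,V_1)$. As $k(H)\ge k(U)/t$, induction applies.

Suppose that $t=1$. Then $B$ spans a field $\FF_{q^f}$ of endomorphisms of $V$,
and $U=C_H(B)$ has index at most $f$ and acts $\FF_{q^f}$-linearly. If $f>1$,
induction gives
$$k(H)\,r(H,V)\ge k(U)\,r(U,V)/f^2\ge(q^f-1)/f^2\ge q-1.$$

So let $B$ consist of scalars. We have $r(H,V)\ge(q^n-1)/|H|$, which suffices
if $H=B$. Otherwise every centralizer $C_H(h)$ properly contains $B$. Since
$k(H)$ is the average of the $|C_H(h)|$, we get $k(H)\ge2|B|$, and so
$k(H)\,r(H,V)\ge2(q^n-1)/J(n)\ge q-1$ by \eqref{eq:Jordan}.
\end{proof}

For small primes and large dimensions we use a variant of a classical argument
of Blichfeldt, Burnside and Brauer.

\begin{lem}   \label{lem:order}
 A finite group $H\le\GL_n(\CC)$ with $k$ classes has order at most
 $\binom{n^2+k-1}{k-1}$.
\end{lem}

\begin{proof}
There is a polynomial $g$ of degree less than $k$ which vanishes at the traces
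of all non-identity elements of $H$, but not at $n$. For $h\in H$, the function
$x\mapsto g(\operatorname{tr}(h^{-1}x))$ is a polynomial of degree less than
$k$ in the $n^2$ entries of $x$, and on $H$ it is non-zero exactly at $h$.
Hence these $|H|$ polynomials are linearly independent.
\end{proof}

\begin{prop}   \label{prop:affine}
 Let $p\ge5$ be a prime, $H$ a $p'$-group and $V\ne0$ a finite
 $\FF_pH$-module. Then $k(H)+r(H,V)\ge2\sqrt{p-1}$.
\end{prop}

\begin{proof}
We may take $V$ faithful. Put $n=\dim V$, $k=k(H)$ and $r=r(H,V)$, and suppose
that $k+r<2\sqrt{p-1}$. Then $kr<p-1$, so $n\ge2$. By Lemma~\ref{lem:order},
\begin{equation}   \label{eq:count}
 p^n-1\le r|H|\le r\binom{n^2+k-1}{k-1}.
\end{equation}
If $p\ge29$, then $n>p$ by Lemma~\ref{lem:product}. The right hand side of
\eqref{eq:count} is less than $rn^{2k}\le n^{2(k+r)}<n^{4\sqrt p}<n^p$. This is
impossible, as $n^p<p^n$ for $n>p\ge3$.

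If $p\le23$, let $m$ be the largest integer below $2\sqrt{p-1}$. For $n\le4$,
the maximum of the right hand side of \eqref{eq:count} subject to $k+r\le m$
is as follows.
$$\begin{array}{|c|cccccc|}
\hline
   p&  5&   7& 11,\,13&    17&    19&     23\\
   m&  3&   4&       6&     7&     8&      9\\
\hline
 n=2&  5&  15&      70&   140&   252&    420\\
 n=3& 10&  55&     715&  2002&  5005&  11440\\
 n=4& 17& 153&    4845& 20349& 74613& 245157\\
\hline
\end{array}$$
Each of these maxima is less than $p^n-1$. For $n\ge4$, replacing $n$ by $n+1$
multiplies the binomial coefficient by at most $(25/16)^{m-2}<p$. So
\eqref{eq:count} fails for all $n\ge2$.
\end{proof}

\subsection{Reflection groups}

Let $W\le\GL_a(\CC)$ be a finite reflection group with degrees
$d_1,\ldots,d_a$. Then $|W|=d_1\cdots d_a$, and the formulas of Shephard--Todd
and Molien (see \cite[Ch.~4]{LT}) read
$$\sum_{w\in W}x^{\dim\ker(w-1)}=\prod_{i=1}^a(x+d_i-1),\qquad
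  \frac1{|W|}\sum_{w\in W}\frac1{\det(1-xw)}=\prod_{i=1}^a\frac1{1-x^{d_i}}.$$

\begin{lem}   \label{lem:refl}
 Assume that $a\ge2$, that $W$ fixes no non-zero vector, and that the prime $p$
 does not divide $|W|$. Let $V=\FF_p^a$ be a reduction modulo $p$ of the
 reflection representation, and let $r_0$ be the number of $W$-orbits of
 non-zero vectors of $V$ with non-trivial stabilizer. Then
 $$r_0\ge(p-1)\sum_{i=1}^a\frac1{d_i}\qquad\text{and}\qquad
   k(W)\,r_0\ge a(p-1).$$
\end{lem}

\begin{proof}
Coprime reduction preserves the dimensions of fixed spaces. So by the first
formula the number of $W$-orbits on $V$ is
$$\prod_{i=1}^a\Big(1+\frac{p-1}{d_i}\Big)
  \ge1+(p-1)\sum_{i=1}^a\frac1{d_i}+\frac{(p-1)^a}{|W|}.$$
The reflecting hyperplanes in $V$ intersect in $0$, so some $a$ of them are
independent. A vector with trivial stabilizer lies on none of these. Hence
there are at most $(p-1)^a/|W|$ regular orbits, and the first claim follows.

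The left hand side of Molien's formula has a common denominator of degree at
most $a\,k(W)$, so $\sum d_i\le a\,k(W)$. The second claim now follows from
$(\sum d_i)(\sum 1/d_i)\ge a^2$.
\end{proof}

\section{Reduction}

For the rest of the paper, $G$ is a counterexample to Theorem~\ref{thm:main} of
least order for the prime $p$. Reading $|G|=\sum\chi(1)^2$ modulo $p$ shows
that for $p\le3$ the number $|\Irr_{p'}(G)|$ is a positive multiple of $p$. As
$p\ge2\sqrt{p-1}$, we have $p\ge5$.

\subsection{Reduction to a non-abelian socle}

Let $N$ be a minimal normal subgroup of $G$. Since
$\Irr_{p'}(G/N)\subseteq\Irr_{p'}(G)$, minimality forces $G/N$ to be a
$p'$-group. So $p$ divides $|N|$, and as this applies to every minimal normal
subgroup, $N$ is the only one. By Clifford theory, $\Irr_{p'}(G)$ consists of
all irreducible characters lying over $\Irr_{p'}(N)$.

If $N$ is abelian, then $|\Irr_{p'}(G)|=k(G)\ge k(G/N)+r(G/N,N)$, and $G$ is
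not a counterexample by Proposition~\ref{prop:affine}. Hence $N=S^t$ for a
non-abelian simple group $S$, and $C_G(N)=1$. Let $M$ be the normalizer of the
first factor and $X\le\Aut(S)$ the group which $M$ induces on it. Then $X/S$ is
a quotient of $M/N$, and we may regard $G$ as a subgroup of $X\wr\fS_t$.

\subsection{Reduction to almost simple groups}

\begin{prop}   \label{prop:red}
 With this notation the following hold.
 \begin{enumerate}
  \item[\rm(a)] $\Aut(S)$ has fewer than $2\sqrt{p-1}$ orbits on
   $\Irr_{p'}(S)$.
  \item[\rm(b)] Suppose that $|\Out(S)|\le2$, or that some non-trivial
   $\sigma\in\Irr_{p'}(S)$ extends to $\Aut(S)$. Then $G=X$, and the Sylow
   $p$-subgroups of $S$ are not cyclic.
 \end{enumerate}
\end{prop}

\begin{proof}
Characters $\theta\in\Irr_{p'}(S)$ from different $\Aut(S)$-orbits give
characters $\theta\times1\times\cdots\times1$ of $N$ from different $G$-orbits.
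This proves (a).

For (b), suppose that $t\ge2$. Say that $\chi\in\Irr(G)$ has \emph{weight} $j$
if the irreducible constituents of $\chi_N$ have exactly $j$ non-trivial
factors. For $\theta\ne1$ the inertia group of
$\theta\times1\times\cdots\times1$ lies in $M$. So by the Clifford
correspondence, inflation from $X$ to $M$ followed by induction yields
$|\Irr_{p'}(X)|-k(X/S)$ members of $\Irr_{p'}(G)$ of weight~$1$.

We exhibit at least $k(X/S)$ members of other weights. If $|\Out(S)|\le2$,
take $1_G$ and one of weight~$2$. The latter exists because
$|S|=\sum\theta(1)^2$ forces $\Irr_{p'}(S)\ne\{1\}$. Otherwise use $\sigma$,
noting that its $j$-fold outer tensor power extends to $X\wr\fS_j$. If $t\ge3$,
then $1\times\sigma\times\cdots\times\sigma$ extends to its inertia group $M$,
and Gallagher's theorem gives $k(M/N)\ge k(X/S)$ characters of weight $t-1$.
If $t=2$, then $1\times1$ and $\sigma\times\sigma$ extend to $G$, and by
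\eqref{eq:sub} they give $2k(G/N)\ge k(M/N)\ge k(X/S)$ characters of weight $0$
or $2$.

Thus $|\Irr_{p'}(X)|\le|\Irr_{p'}(G)|$, contrary to the minimality of $G$. So
$t=1$ and $G=X$. If a Sylow $p$-subgroup $P$ of $G$ were cyclic, then by Dade
\cite[Thm.~1]{Da} the principal block would consist of
$e+(|P|-1)/e\ge2\sqrt{p-1}$ characters, all of $p'$-degree, where
$e=|N_G(P):C_G(P)|$.
\end{proof}

It remains to exclude each of the non-abelian simple groups $S$.

\section{Alternating and sporadic groups}

We regard $\fA_6$ as $\PSL_2(9)$ and the Tits group as sporadic. Then
$|\Out(S)|\le2$ for all groups in this section, so $p^2$ divides $|S|$ by
Proposition~\ref{prop:red}(b).

\subsection{Alternating groups}

Let $n=\sum a_ip^i$ be the $p$-adic expansion of $n$. By Macdonald \cite{Mac},
$|\Irr_{p'}(\fS_n)|$ is the product over $i$ of the number of $p^i$-tuples of
partitions of total size $a_i$. Counting only tuples with at most one non-empty
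entry, we get
\begin{equation}   \label{eq:sym}
 |\Irr_{p'}(\fS_n)|\ge p\ \text{ if }n\ge p,\qquad
 |\Irr_{p'}(\fS_n)|\ge2p\ \text{ if }n\ge2p.
\end{equation}
If $S=\fA_n$, then $n\ge2p$. So $\fS_n$ has at least $p$ orbits on
$\Irr_{p'}(S)$, contrary to Proposition~\ref{prop:red}(a).

\subsection{Sporadic groups}

Here either $p\le7$, or $p\le13$ and $S$ is $J_4$ or the Monster. The tables in
\cite{Atl} show at least five distinct degrees prime to $p$ in the first case
and at least seven in the second. Again this contradicts
Proposition~\ref{prop:red}(a).

\section{Groups of Lie type}

Now let $S=[H,H]$, where $H=\bH^F$ for a simple algebraic group $\bH$ of
adjoint type and rank $n$ in characteristic $\ell$, and $F$ is a Steinberg
endomorphism with parameter $q$. We view $H$ as a normal subgroup of $\Aut(S)$.
Let $H^*$ be the dual finite group, which is of simply connected type.
We recall the following from Lusztig's theory, see
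\cite[\S\S2.5--2.6]{GM}.

\begin{enumerate}
\item[(L1)] $\Irr(H)$ is partitioned into series $\cE(s)$, indexed by the
 classes of semisimple elements $s\in H^*$. With $C=C_{H^*}(s)$, the series
 $\cE(s)$ contains characters of degrees $|H^*:C|_{\ell'}$ and
 $|H^*:C|_{\ell'}|C|_\ell$. These degrees differ if $C$ is non-abelian, since
 the centralizer in the algebraic group is connected and then not a torus.
\item[(L2)] The group $H/S$ is abelian, and there is an isomorphism
 $z\mapsto\hat z$ from $Z(H^*)$ to $\Irr(H/S)$ with $\hat z\,\cE(s)=\cE(zs)$.
\end{enumerate}
For $\chi,\psi\in\Irr(H)$, the inner product of $\chi_S$ and $\psi_S$ is the
number of $z$ with $\hat z\chi=\psi$. So the unipotent characters, that is, the
members of $\cE(1)$, restrict to distinct irreducible characters of $S$. If
$p\nmid|Z(H^*)|$, the same holds for the union of the $\cE(s)$ over all
semisimple $p$-elements $s$, including $s=1$.

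\subsection{Defining characteristic}

\begin{prop}   \label{prop:def}
 The group $S$ is not of Lie type in characteristic $p$.
\end{prop}

\begin{proof}
Suppose that $q=p^f$. Proposition~\ref{prop:red}(b) excludes $\PSL_2(p)$, so
$nf\ge2$. There are $q^n$ semisimple classes in $H^*$ by
\cite[Thm.~3.7.6]{Ca}, so $|\Irr_{p'}(H)|\ge p^{nf}$ by (L1). At most
$|\Out(S)|$ characters of $H$ lie over any one $\Aut(S)$-orbit on $\Irr(S)$.
By \cite[Tab.~5]{Atl} we have $|\Out(S)|\le6$ if $nf=2$, and
$|\Out(S)|\le6nf\le6p^{nf-2}$ otherwise. So there are at least
$p^2/6>2\sqrt{p-1}$ orbits on $\Irr_{p'}(S)$, contrary to
Proposition~\ref{prop:red}(a).
\end{proof}

\subsection{Non-defining characteristic}

Let $p\ne\ell$ and let $d$ be the order of $q$ modulo $p$. Let $\bT$ be a Sylow
$\Phi_d$-torus of the dual algebraic group, with $|\bT^F|=\Phi_d(q)^a$, and put
$W=N_{H^*}(\bT)/C_{H^*}(\bT)$. (For Suzuki and Ree groups, $\Phi_d$ is
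replaced as usual by the cyclotomic factor over $\QQ(\sqrt\ell)$ belonging to
$p$.) We use the following general results, valid for $p\ge5$.

\begin{enumerate}
\item[(L3)] $W$ is a reflection group on $\CC^a$ without non-zero fixed
 vectors. It is isomorphic to a section of the Weyl group and to a proper
 section of $S$. If $p\nmid|W|$, then the Sylow $p$-subgroups of $H$ and $H^*$
 are abelian of rank $a$, and $\bT^F$ contains one of $H^*$. In this case
 $V=\{s\in\bT^F\mid s^p=1\}$ is a reduction modulo $p$ of the reflection
 representation, and elements of $V$ are $H^*$-conjugate only if they are
 $W$-conjugate. See \cite{BM,EM} and \cite[\S\S5 and~8]{MaH}.
\item[(L4)] $H$ has at least $|\Irr_{p'}(W)|$ unipotent characters of
 $p'$-degree. See \cite{BMM} and \cite[Cor.~6.6 and \S8]{MaH}.
\item[(L5)] Every unipotent character of $S$ extends to its stabilizer in
 $\Aut(S)$. This stabilizer is $\Aut(S)$ unless $S$ is of untwisted type $B_2$,
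 $G_2$, $F_4$ or $D_n$, and it has index at most $2$ unless $S=D_4(q)$. See
 \cite[Thms.~2.4 and~2.5]{MaE}.
\end{enumerate}

\begin{prop}   \label{prop:cross}
 The group $S$ is not of Lie type in characteristic $\ell\ne p$.
\end{prop}

\begin{proof}
Suppose that it is. The Steinberg character has $p'$-degree and extends to
$\Aut(S)$. So by Proposition~\ref{prop:red}(b) we have $S\le G\le\Aut(S)$, and
the Sylow $p$-subgroups of $S$ are not cyclic. Put $A=G/(G\cap H)$. This is a
group of field and graph automorphisms, so it is abelian unless
$S=D_4(\ell^f)$, in which case $A\le C_f\times\fS_3$.

We count members of $\Irr_{p'}(G)$ by two rules. Over any $m$ distinct
$H$-invariant characters in $\Irr_{p'}(S)$ there are at least $m/|A|$ of them.
Over a unipotent character of $p'$-degree with stabilizer $A_0$ in $A$ there
are at least $k(A_0)$, by (L5) and Gallagher's theorem.

First assume that $p$ divides $|W|$. Then $|\Irr_{p'}(W)|\ge2\sqrt{p-1}$ by
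the minimality of $G$. By (L4) and Proposition~\ref{prop:red}(a), some
unipotent character is not $\Aut(S)$-invariant. As $p\ge5$ divides the order
of the Weyl group, (L5) leaves only $S=D_n(q)$ with $n\ge5$. Here $W$ is
$G(e,1,a)$ or $G(e,2,a)$ with $e=\operatorname{lcm}(2,d)$ (see
\cite[\S3A]{BMM}), so it has a normal $p'$-subgroup with quotient $\fS_a$.
Thus $a\ge p$, and by (L4) and \eqref{eq:sym} there are at least $p-1$
non-trivial unipotent characters of $p'$-degree. Together with $1_S$ they give
$|\Irr_{p'}(G)|\ge|A|+(p-1)/|A|\ge2\sqrt{p-1}$, a contradiction.

So $p\nmid|W|$, and $a\ge2$ by (L3). Also $p\nmid|Z(H^*)|$. Indeed, otherwise
$S=\PSL_{n+1}(q)$ with $p\mid\gcd(n+1,q-1)$ or $S=\PSU_{n+1}(q)$ with
$p\mid\gcd(n+1,q+1)$, and then $W=\fS_{n+1}$ has order divisible by $p$.

Let $r_0$ be as in Lemma~\ref{lem:refl}, for the module $V$ in (L3). If
$1\ne s\in V$ has non-trivial stabilizer in $W$, then $C_{H^*}(s)$ is
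non-abelian and contains a Sylow $p$-subgroup of $H^*$. So $\cE(s)$ contains
two characters of $p'$-degree by (L1). Restricting them, we obtain $2r_0$
distinct $H$-invariant characters in $\Irr_{p'}(S)$, none of them unipotent.

If $S\ne D_4(q)$, then by (L4) and (L5) the unipotent characters of
$p'$-degree form at least $k(W)/2$ orbits under $A$, each with an abelian
stabilizer of order at least $|A|/2$. By Lemma~\ref{lem:refl},
$$|\Irr_{p'}(G)|\ge\frac{k(W)\,|A|}4+\frac{2r_0}{|A|}
  \ge2\sqrt{\frac{k(W)\,r_0}2}\ge2\sqrt{p-1}.$$

If $S=D_4(q)$, then $a\ge2$ means $d\in\{1,2,4\}$, and the degrees of $W$ are
$2,4,4,6$ or $4,4$. Hence $2r_0\ge p-1$ by Lemma~\ref{lem:refl}. As $A$ has an
abelian subgroup of index at most $2$ and is either abelian or has centre of
index $6$, we have $k(A)\ge|A|/2$. So the trivial and Steinberg characters
together contribute at least $|A|$, and
$|\Irr_{p'}(G)|\ge|A|+(p-1)/|A|\ge2\sqrt{p-1}$. In both cases we have a
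contradiction.
\end{proof}

By the classification of finite simple groups no possibility for $S$ remains,
and Theorem~\ref{thm:main} is proved.

\begin{thebibliography}{99}

\bibitem{BM} M. Brou\'e and G. Malle, Th\'eor\`emes de Sylow g\'en\'eriques
 pour les groupes r\'eductifs sur les corps finis. \emph{Math. Ann.}
 {\bf292} (1992), 241--262.

\bibitem{BMM} M. Brou\'e, G. Malle and J. Michel, Generic blocks of finite
 reductive groups. \emph{Ast\'erisque} {\bf212} (1993), 7--92.

\bibitem{CS} M. Cabanes and B. Sp\"ath, The McKay Conjecture on character
 degrees. arXiv:2410.20392.

\bibitem{Ca} R. W. Carter, \emph{Finite Groups of Lie Type: Conjugacy Classes
 and Complex Characters}. Wiley, 1985.

\bibitem{Co} M. J. Collins, On Jordan's theorem for complex linear groups.
 \emph{J. Group Theory} {\bf10} (2007), 411--423.

\bibitem{Atl} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and
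 R. A. Wilson, \emph{Atlas of Finite Groups}. Clarendon Press, 1985.

\bibitem{Da} E. C. Dade, Blocks with cyclic defect groups.
 \emph{Ann. of Math.} {\bf84} (1966), 20--48.

\bibitem{EM} M. Enguehard and J. Michel, The Sylow subgroups of a finite
 reductive group. arXiv:1602.01424.

\bibitem{Fan} X. Fan, Navarro's Problem 2.5, the H\'ethelyi--K\"ulshammer
 conjecture, and Brauer's Problem 21. arXiv:2612.02126.

\bibitem{GM} M. Geck and G. Malle, \emph{The Character Theory of Finite Groups
 of Lie Type: A Guided Tour}. Cambridge University Press, 2020.

\bibitem{HK} L. H\'ethelyi and B. K\"ulshammer, On the number of conjugacy
 classes of a finite solvable group. \emph{Bull. London Math. Soc.}
 {\bf32} (2000), 668--672.

\bibitem{HMM} N. N. Hung, G. Malle and A. Mar\'oti, On almost $p$-rational
 characters of $p'$-degree. arXiv:2104.02994.

\bibitem{HSF} N. N. Hung and A. A. Schaeffer Fry, On
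 H\'ethelyi--K\"ulshammer's conjecture for principal blocks.
 \emph{Algebra Number Theory} {\bf17} (2023).

\bibitem{HSV} N. N. Hung, A. A. Schaeffer Fry and C. Vallejo, Height zero
 characters in principal blocks. \emph{J. Algebra} {\bf622} (2023).

\bibitem{IMN} I. M. Isaacs, G. Malle and G. Navarro, A reduction theorem for
 the McKay conjecture. \emph{Invent. Math.} {\bf170} (2007), 33--101.

\bibitem{LT} G. I. Lehrer and D. E. Taylor, \emph{Unitary Reflection Groups}.
 Cambridge University Press, 2009.

\bibitem{Mac} I. G. Macdonald, On the degrees of the irreducible
 representations of symmetric groups. \emph{Bull. London Math. Soc.}
 {\bf3} (1971), 189--192.

\bibitem{MaH} G. Malle, Height 0 characters of finite groups of Lie type.
 \emph{Represent. Theory} {\bf11} (2007), 192--220.

\bibitem{MaE} G. Malle, Extensions of unipotent characters and the inductive
 McKay condition. \emph{J. Algebra} {\bf320} (2008), 2963--2980.

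\bibitem{MM} G. Malle and A. Mar\'oti, On the number of $p'$-degree characters
 in a finite group. \emph{Int. Math. Res. Not.} (2016); arXiv:1412.7613.

\bibitem{Mar} A. Mar\'oti, A lower bound for the number of conjugacy classes of
 a finite group. \emph{Adv. Math.} {\bf290} (2016), 1062--1078.

\bibitem{MS} A. Mar\'oti and I. I. Simion, Bounding the number of classes of a
 finite group in terms of a prime. arXiv:2003.05356.

\end{thebibliography}

\end{document}
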